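# Exact Bipartite Turán Numbers of Even Cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\mathrm{ex}(m,n,C_{2k})$ be the largest number of edges in a $C_{2k}$-free bipartite graph with parts of sizes $m$ and $n$. For $k=2$, Reiman's inequality bounds this number and is attained by projective planes. We prove an exact analogue for every odd $k\ge3$. If $m\le n\le c_km^{(k+1)/(k-1)}$, then $\mathrm{ex}(m,n,C_{2k})$ is at most $k-1$ times the Moore bound for girth $2k+2$ and parts of sizes $m/(k-1)$ and $n$. A graph attains this bound if and only if it arises from a generalized $(k+1)$-gon by replacing each point with $k-1$ copies.

This determines the bipartite Turán numbers of $C_6$, $C_{10}$ and $C_{14}$, and all extremal graphs, for infinite families of part sizes in which both average degrees tend to infinity. It also gives exact Turán numbers for Berge cycles of lengths $3$, $5$ and $7$.

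## 1. Introduction

Bondy and Simonovits [2] proved that an $n$-vertex graph without a cycle of length $2k$ has $O_k(n^{1+1/k})$ edges. The implied constant was improved in [3, 10, 15, 18]. Exact results are much rarer. For the quadrilateral, Reiman [16] solved the bipartite problem at the orders of projective planes, and Füredi [6] solved the corresponding problem for general graphs.

We study the bipartite Turán number $\mathrm{ex}(m,n,C_{2k})$, which also arises in the work of Erdős, Sárközy and Sós [4] on product representations of squares. For odd $k$, Naor and Verstraëte [14] proved
$$
\mathrm{ex}(m,n,C_{2k})\le(2k-3)\big((mn)^{(k+1)/(2k)}+m+n\big). \tag{1.1}
$$
For the hexagon, Füredi, Naor and Verstraëte [7] obtained
$$
\mathrm{ex}(m,n,C_6)<2^{1/3}(mn)^{2/3}+16(m+n), \tag{1.2}
$$
where the constant $2^{1/3}$ is best possible. Exact results are known for the hexagon when $n$ has order at least $m^2$, by Győri [8], and for cycles whose length is comparable to the smaller part, by Li and Ning [13]. In both situations one part has average degree $O(k)$.

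The best constructions come from finite geometry. From now on, $k\ge3$ is odd, and
$$
r=k-1,\qquad h=\frac{k-1}{2},\qquad \gamma=\frac{k+1}{2k}.
$$
A *generalized $(k+1)$-gon of order $(s,t)$* is a bipartite graph of diameter $k+1$ and girth $2k+2$ whose parts consist of *points* of degree $t+1$ and *lines* of degree $s+1$. Put $\nu=1+st+\dots+(st)^h$. Such a graph has $(s+1)\nu$ points, $(t+1)\nu$ lines and $(s+1)(t+1)\nu$ edges.

For real $v,w\ge1$, let $M(v,w)$ be the unique solution $e\ge\max\{v,w\}$ of
$$
e\,(1+\lambda+\dots+\lambda^h)=vw,\qquad \lambda=\Big(\frac ev-1\Big)\Big(\frac ew-1\Big). \tag{1.3}
$$
This is the Moore bound for bipartite graphs of girth $2k+2$; see Hoory [9]. A generalized $(k+1)$-gon with $v$ points and $w$ lines has exactly $M(v,w)$ edges.

Lazebnik, Ustimenko and Woldar [12] observed that one can do better when only $C_{2k}$ is forbidden. The *blow-up* of a generalized $(k+1)$-gon replaces every point by $k-1$ copies with the same neighborhood. To see that it is $C_{2k}$-free, project a $2k$-cycle to the polygon. The image is a closed walk in a tree that visits no line twice. The tree is therefore a star centered at a point, and the cycle would need $k$ copies of that point. This leads to the exact form of the even cycle problem for bipartite graphs.

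**Problem 1.1.** Determine $\mathrm{ex}(m,n,C_{2k})$ at the part sizes of these blow-ups. Are the blow-ups extremal, and are there other extremal graphs?

We solve this problem for all polygons of large order whenever the copied points form the smaller part. The solution follows from an inequality that holds whether or not a polygon exists.

**Theorem 1.2.** *For every odd $k\ge3$ there is $c_k>0$ with the following property. Let $m\le n\le c_km^{(k+1)/(k-1)}$, and let $G$ be a $C_{2k}$-free bipartite graph with parts of sizes $m$ and $n$. Then*
$$
e(G)\le(k-1)\,M\Big(\frac m{k-1},\,n\Big).
$$
*Equality holds if and only if $G$ is the blow-up of a generalized $(k+1)$-gon with $m/(k-1)$ points and $n$ lines.*

For example, if $q$ is a large prime power and $\nu=q^8+q^4+1$, then
$$
\mathrm{ex}\big(4(q+1)\nu,\ (q^3+1)\nu,\ C_{10}\big)=4(q+1)(q^3+1)\nu .
$$
To our knowledge, Theorem 1.2 gives the first exact values of $\mathrm{ex}(m,n,C_{2k})$ for a fixed $k\ge3$ with both average degrees unbounded. The upper restriction on $n$ excludes only the range in which (1.1) is $O_k(n)$. When $n=o(m^{(k+1)/(k-1)})$, the bound equals
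$$
(k-1)^{h/k}(mn)^\gamma+\big(h/k+o(1)\big)\big(m+(k-1)n\big),
$$
so it sharpens both (1.1) and (1.2). The theorem leaves Problem 1.1 open for polygons of order $(q,q)$, since there the copied points form the larger part.

The proof has two stages. Call two vertices twins if they have many common neighbors. A rooted Erdős–Gallai inequality shows that twins typically occur in groups of at most $k-1$. We refine the breadth-first search argument of [2] to bound the number of parents of a typical vertex in terms of these groups. An entropy count then shows that an extremal graph is close to a blow-up.

In the second stage we adapt the non-backtracking walk of Alon, Hoory and Linial [1] and Hoory [9]. If a proportion $\varepsilon$ of the edges violates the blow-up structure, then the Moore count improves by a factor $1+\Omega(\varepsilon)$. All errors are measured relative to $\varepsilon$, so the argument detects even one such edge.

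Section 2 collects the tools. Section 3 proves Theorem 1.2, and Section 4 derives the exact values for graphs and hypergraphs.

## 2. Preliminaries

We write $N(z)$ and $d(z)$ for the neighborhood and degree of $z$, and $\Gamma(S)$ for the common neighborhood of a set $S$. The number of edges between disjoint sets $A$ and $B$ is $e(A,B)$. Given a root $u$, let $L_i$ be the set of vertices at distance $i$ from $u$. The *parents* of a vertex of $L_i$ are its neighbors in $L_{i-1}$. Logarithms are natural, and implied constants depend only on $k$.

### 2.1. The Moore function

Put $f(m,n)=r\max\{M(m/r,n),\,M(m,n/r)\}$.

**Lemma 2.1.**

(i) *If $r\le m<n$, then $M(m/r,n)>M(m,n/r)$.*

(ii) *If $(mn)^\gamma/(m+n)\to\infty$, then*
$$
f(m,n)^k=(1+o(1))\,r^h(mn)^{h+1}
\quad\text{and}\quad
f(m,n)-f(m-1,n)\ge(\gamma-o(1))\frac{f(m,n)}m .
$$

*Proof.* The left side of (1.3) is strictly increasing in $e$, and
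$$
\lambda=1+\frac{e^2-e(v+w)}{vw}.
$$
The two pairs in (i) have the same product, and the first has the larger sum. This proves (i).

Suppose that $(vw)^\gamma/(v+w)\to\infty$. At $e=a(vw)^\gamma$, with $a>0$ fixed, the left side of (1.3) is $(a^k+o(1))vw$. Hence $M(v,w)\sim(vw)^\gamma$. Logarithmic differentiation of (1.3) shows that $\partial\log M/\partial\log v$ and $\partial\log M/\partial\log w$ both tend to $(h+1)/(2h+1)=\gamma$. This gives (ii). ∎

### 2.2. Sparsity in graphs without an even cycle

The first lemma is the standard consequence of the absence of long chorded cycles between consecutive layers.

**Lemma 2.2** (Verstraëte [18]; see also Pikhurko [15]). *Let $G$ be a rooted $C_{2k}$-free bipartite graph and let $1\le i\le k$. Then $e(A,B)\le k(|A|+|B|)$ for all $A\subseteq L_{i-1}$ and $B\subseteq L_i$.*

We also use a rooted form of the Erdős–Gallai path theorem.

**Lemma 2.3** (Kuang, Liu, Sun, Wang and Zeng [11]). *Suppose that a graph has no path on $2r+1$ vertices with both ends in a set $A$. Then every vertex set $B$ satisfies*
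$$
\sum_{b\in B}|N(b)\cap A|\le(r-1)|A|+r|B|.
$$

### 2.3. Entropy estimates

**Lemma 2.4.** *Let $\mathbb P$ be a finitely supported distribution with entropy $H$. Let $B$ be a positive function such that $\log(\mathbb P(\omega)B(\omega))$ varies by at most $K$ on the support. If a subset $\mathcal A$ of the support has probability $1-p\ge1/2$, then*
$$
\sum_{\omega\in\mathcal A}\frac1{B(\omega)}\ge\exp\big(H-\mathbb E\log B-(K+2)p\big).
$$

*Proof.* Put $Z=-\log(\mathbb P B)$. The sum equals $(1-p)\,\mathbb E[\exp Z\mid\mathcal A]$. Apply Jensen's inequality, together with $\mathbb E[Z\mid\mathcal A]\ge\mathbb EZ-Kp$ and $1-p\ge\exp(-2p)$. ∎

**Lemma 2.5.** *Suppose that some disjoint $r$-subsets of a set of size $a\ge2r$ are marked. There is a symmetric stochastic matrix on this set with the following properties.*

(i) *Its nonzero entries lie in $[1/a,2/a]$, and every entry with an unmarked index equals $1/a$.*

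(ii) *If at least two sets are marked, then it vanishes on $S\times S$ for every marked set $S$.*

(iii) *Its rows have average entropy at least $\log(a-r)$.*

*Proof.* If at most one set is marked, let all entries be $1/a$. Otherwise, let the marked sets cover $\rho a\ge2r$ elements. Give the value $\rho/(\rho a-r)$ to pairs from different marked sets, and define the remaining entries by (i) and (ii).

The rows sum to $1$. With $z=r/a$, their average entropy is $\log a-\varphi(\rho)$, where
$$
\varphi(\rho)=-\rho^2\log(1-z/\rho)=\sum_{j\ge1}\frac{z^j\rho^{2-j}}j .
$$
For $\rho\ge2z$ we have $\varphi'(\rho)\ge z\big(1-\sum_{j\ge3}2^{1-j}\big)>0$. Thus $\varphi(\rho)\le\varphi(1)=-\log(1-r/a)$, which gives (iii). ∎

Finally, $a\log(a-b)$ is strictly convex in $a$ for $a>2b\ge0$. Suppose that all degrees in a part $Y$ of a bipartite graph exceed $2b$, and that their average is $d_Y$. If $y\in Y$ is the end of a uniformly random edge, then
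$$
\mathbb E\log(d(y)-b)\ge\log(d_Y-b), \tag{2.1}
$$
with equality only if all degrees in $Y$ are equal.

## 3. Proof of Theorem 1.2

Let $G$ be a $C_{2k}$-free bipartite graph with $e$ edges and parts $X,Y$ of sizes $m,n$. In this section we do not assume $m\le n$. Call $G$ a *counterexample* if $e>f(m,n)$, or if $e=f(m,n)$ and $G$ is not the blow-up of a generalized $(k+1)$-gon.

Suppose that the theorem fails. By Lemma 2.1(i), there is a sequence of counterexamples with $(mn)^\gamma/(m+n)\to\infty$. All asymptotic statements refer to this sequence, and "almost all" means a proportion $1-o(1)$.

Put $d_X=e/m$, $d_Y=e/n$ and $d=\min\{d_X,d_Y\}$. Let $\bar d(z)$ be the average degree of the part containing $z$. By (1.1) and Lemma 2.1(ii), we have $e=\Theta((mn)^\gamma)$, $d\to\infty$, and
$$
e\,(d_Xd_Y)^h\ge(1-o(1))\,r^hmn. \tag{3.1}
$$

**Claim 3.1.** *We may assume that $d(z)=\Theta(\bar d(z))$ for every vertex $z$.*

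*Proof.* Fix $0<c\le1/4$. Repeatedly delete a vertex whose current degree is less than $c$ times the original average degree of its part. At least $e/2$ edges survive. By (1.1), each part keeps at least a fixed positive proportion of its vertices, independent of $c$.

By Lemma 2.1(ii), deleting $z$ lowers $f$ by $\Omega(\bar d(z))$, again independently of $c$. For small enough $c$, every deletion therefore increases $e-f$. The resulting graphs are counterexamples with the required lower bound on degrees.

Now root the graph at $x\in X$. For $1\le i<k$, Lemma 2.2 gives
$$
\sum_{z\in L_i}d(z)\le k\big(|L_{i-1}|+2|L_i|+|L_{i+1}|\big).
$$
By induction, $|L_{i+1}|/|L_i|$ is at least a constant times the average degree of the part containing $L_i$. Hence $n\ge|L_k|=\Omega\big(d(x)(d_Xd_Y)^h\big)$, and (3.1) gives $d(x)=O(d_X)$. The argument for $Y$ is the same. ∎

### 3.1. The approximate structure

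Put $\eta=1/\log d$. Distinct vertices $z,z'$ are *twins* if they have at least $\eta\bar d(z)$ common neighbors. For an edge $zw$, let $T(z,w)$ consist of $z$ and the twins of $z$ adjacent to $w$.

The edge $zw$ is *thick at $z$* if $|T(z,w)|\ge2$. It is *thick* if it is thick at some end, and *thin* otherwise.

**Claim 3.2.**

(i) *For $\beta\ge\eta$, only $O(1/\beta)$ other vertices have at least $\beta\bar d(z)$ common neighbors with a given vertex $z$.*

(ii) *Each vertex $z$ has only $O(1/\eta)$ neighbors $w$ with $|T(z,w)|>r$.*

(iii) *Only $o(e)$ edges are thick at both ends.*

*Proof.* Lemma 2.3 applies in $G-z$ to every $A\subseteq N(z)$. Take $A=N(z)$, and let $B$ be the set in (i). Then $\beta\bar d(z)|B|\le(r-1)d(z)+r|B|$, which proves (i).

Next let $A$ be the set in (ii), and let $B$ be the set of twins of $z$. Then $r|A|\le(r-1)|A|+r|B|$, so $|A|\le r|B|=O(1/\eta)$.

For (iii), form an auxiliary graph whose vertices are the pairs of twins. Join two pairs if $G$ has a perfect matching between them. This graph has $O((m+n)/\eta)$ vertices, and each vertex of $G$ lies in $O(1/\eta)$ pairs.

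A subgraph of minimum degree at least a large constant times $1/\eta$ would contain a path of $k-1$ pairwise disjoint pairs, chosen greedily. The matchings along this path, together with an unused common neighbor of each end pair, would form a $C_{2k}$. Hence the auxiliary graph has $O((m+n)/\eta^2)=o(e)$ edges.

If $xy$ is thick at both ends, there are twins $x'$ of $x$ and $y'$ of $y$ such that $x'y$ and $xy'$ are edges. Then $\{x,x'\}$ and $\{y,y'\}$ are adjacent in the auxiliary graph. Each auxiliary edge arises from at most four edges $xy$. ∎

Fix a root $u$ and let $2\le i\le k$. Call $c\in L_i$ *bad* if one of the following holds.

- **(B1)** It has three parents, no two of which are twins.
- **(B2)** It has two parents $a,b$ that are not twins, and in addition $ac$ is thick, or $i=2$, or $k=3$.

**Claim 3.3.** *Let $D$ be the average degree of the part containing $L_{i-1}$. The number of bad vertices in $L_i$ is*
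$$
O\big(\eta D|L_{i-1}|+|L_{i-2}|/\eta\big).
$$
*Moreover, if $i=2$ and $A\subseteq L_1$, then only $O(\eta D|A|)$ vertices of $L_2$ have two neighbors in $A$ that are not twins.*

*Proof.* Discard the $O(|L_{i-2}|/\eta)$ vertices having a twin in $L_{i-2}$. For each remaining bad vertex $c$, choose a set $R(c)$ of three or two parents witnessing (B1) or (B2). Fix a breadth-first search tree. Group the vertices $c$ according to $|R(c)|$ and the lowest common ancestor $w$ of $R(c)$.

Let $A_w$ be the set of descendants of $w$ in $L_{i-1}$. Since $\sum_w|A_w|\le k|L_{i-1}|$, it suffices to show that each group has at most $10k\eta D|A_w|$ members.

Suppose that some group is larger. Deleting vertices that lie in few of its sets, along with those sets, leaves a nonempty subfamily in which every covered vertex lies in more than $10k\eta D$ sets $R(c)$. Any two vertices lie together in fewer than $\eta D$ of these sets. Thus a path ending at a covered vertex $z$ can be extended by a step $zcz'$ with $z,z'\in R(c)$, avoiding any $5k$ other prescribed vertices.

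Let $\ell\in[1,k-1]$ be the distance from $w$ to $A_w$, and put $j=k-\ell$. The children of $w$ divide $A_w$ into *branches*. Vertices in different branches are joined by a tree path of length $2\ell$ with interior in $L_0\cup\dots\cup L_{i-2}$. So a path of $j$ steps with ends in different branches gives a $C_{2k}$.

Suppose first that the sets are triples. Choose $R(c)=\{p,p',z_1\}$ with $p,p'$ in different branches. Starting at $z_1$, take steps to $z_2,\dots,z_j$, avoiding $p,p',c$. One of $p,p'$ lies in a different branch from $z_j$. Joining it to $z_1$ through $c$ gives a forbidden path.

Now suppose that the sets are pairs, and choose $R(c)=\{a,b\}$ as in (B2). If $ac$ is thick, fix a vertex $q$ that is a twin of $a$ adjacent to $c$, or a twin of $c$ adjacent to $a$. Then $q\notin\{a,b,c\}$. By the initial discarding, $q\notin L_0\cup\dots\cup L_{i-2}$.

Extend the step $z_0cz_1=acb$ by steps to $z_2,\dots,z_j$, avoiding $q$ if it is defined. The vertices $z_0,z_j$ must lie in the same branch. This is impossible if $\ell=1$ or $j=1$, which covers the cases $i=2$ and $k=3$. So $ac$ is thick and $j\ge2$.

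The vertices $z_{j-1},z_j$ lie in different branches, and hence so do $z_0,z_{j-1}$. We obtain a cycle of length $2k-2$ that contains $ac$ and avoids $q$. Replace $ac$ by $a\,z\,q\,c$ or $a\,q\,z\,c$, as appropriate, where $z$ is an unused common neighbor of the two twins. This gives a $C_{2k}$, a contradiction.

The last assertion follows from the argument for pairs, with $w=u$, $\ell=1$ and $A$ in place of $A_w$. ∎

**Claim 3.4.** *After possibly interchanging $X$ and $Y$, almost every $x\in X$ belongs to an $r$-set $S(x)\subseteq X$ with $|\Gamma(S(x))|=(1-o(1))d(x)$.*

*Proof.* Let $v_0\dots v_k$ be a simple random walk whose first edge is uniform, with $v_0$ in a prescribed part. Root $G$ at $v_0$. Put $b_2=|T(v_1,v_2)\cap N(v_0)|$, and for $3\le i\le k$ put
$$
b_i=\begin{cases}2,&\text{if }v_{i-1}v_i\text{ is thin and }k\ge5,\\ |T(v_{i-1},v_i)|,&\text{otherwise.}\end{cases}
$$
Call the walk *good* if, for every $2\le i\le k$, the vertex $v_i$ lies in $L_i$ and is not bad, and $|T(v_{i-1},v_i)|\le r$.

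On a good walk, $v_i$ has at most $b_i\le r$ parents. This is immediate from (B2), except when $i\ge3$, $k\ge5$ and $v_{i-1}v_i$ is thin. In that case no other parent is a twin of $v_{i-1}$, so (B2) forces every edge from $v_i$ to a parent to be thin. No two parents are then twins, and (B1) leaves at most two parents.

We next show that the walk is good with probability $1-o(1)$. Fix $v_0$ and put $D_i=\bar d(v_0)\cdots\bar d(v_{i-1})$. Then $|L_i|=O(D_i)$, and each initial segment of length $i$ has conditional probability $O(1/D_i)$. Every vertex ends at most $r^k$ good segments of length $i-1$.

Such a segment ceases to be good only if its next edge returns to $L_{i-2}$, enters a bad vertex, or has $|T(v_{i-1},v_i)|>r$. By Lemma 2.2 and Claims 3.2 and 3.3, there are $o(D_i)$ such edges. Hence each step fails with probability $o(1)$.

Let $B=\prod_{i=2}^k\min\{b_i,r\}$. The sum of $1/B$ over good walks with prescribed ends is at most $1$, as one sees by walking backwards through uniformly random parents. By (2.1) and (3.1), the entropy of the walk is at least $\log(r^hmn)-o(1)$.

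Suppose that $\mathcal D\subseteq X\times Y$ contains the pair of ends with probability $1-o(1)$. Lemma 2.4 applies with $K=O(1)$ by Claim 3.1, and gives
$$
\frac{|\mathcal D|}{mn}\ge\exp\big(h\log r-\mathbb E\log B-o(1)\big). \tag{3.2}
$$

Write $\tau(z,w)=\min\{|T(z,w)|,r\}$, and let $\theta$ be the proportion of thin edges. Put $\kappa=0$ if $k=3$, and $\kappa=(k-2)\log2$ otherwise. In both cases $\kappa<h\log r$. Every edge of the walk is uniform, and steps $2,\dots,k$ run $h$ times in each direction. Therefore
$$
h\log r-\mathbb E\log B
=\frac he\sum_{xy\text{ thick}}\log\frac r{\tau(x,y)\tau(y,x)}
+(h\log r-\kappa)\theta
+\mathbb E\log\frac{\tau(v_1,v_2)}{\min\{b_2,r\}} .
$$
By Claim 3.2(iii), the negative summands on the right contribute $o(1)$ in total. All other contributions are nonnegative. Taking $\mathcal D=X\times Y$ in (3.2) shows that each of the three terms is $o(1)$. Together with Claim 3.2(ii), this gives the following.

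(a) Almost every edge $xy$ has $\{|T(x,y)|,|T(y,x)|\}=\{1,r\}$.

(b) With probability $1-o(1)$, we have $T(v_1,v_2)\subseteq N(v_0)$.

(c) Every set $\mathcal D$ as above has size $(1-o(1))mn$.

Given $v_1$, the vertices $v_0,v_2$ are independent uniform neighbors. By (b) and symmetry, $T(v_1,v_0)=T(v_1,v_2)$ with probability $1-o(1)$. This holds for either starting part. Let $S(z)$ be a most frequent value of $T(z,\cdot)$. Then almost every edge $xy$ satisfies $T(x,y)=S(x)$ and $T(y,x)=S(y)$.

Let $Z=\{z:|S(z)|=r\}$, and put $\alpha=|Z\cap X|/m$ and $\beta=|Z\cap Y|/n$. By (a), almost every edge has exactly one end in $Z$. As $k$ is odd, the walk also has exactly one end in $Z$ with probability $1-o(1)$. By (c),
$$
\alpha(1-\beta)+\beta(1-\alpha)=1-o(1).
$$
Hence $\max\{\alpha,\beta\}=1-o(1)$, and we may assume that $\alpha=1-o(1)$. The claim follows because the degrees in $X$ are comparable. ∎

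### 3.2. The exact count

Fix a small constant $\delta=\delta(k)\in(0,1/4]$. None of the implied constants below depends on $\delta$.

An $r$-set $S\subseteq X$ *dominates* $x$ if $x\in S$ and $|\Gamma(S)|\ge(1-\delta)d(x)$. A *class* is an $r$-set that dominates all its members. Let $U$ be the set of vertices of $X$ in no class, and let $U_0\subseteq U$ consist of those dominated by no set.

An edge is *regular* if it joins a class $S$ to $\Gamma(S)$, and *irregular* otherwise. Let $\varepsilon_1e$ and $\varepsilon_2e$ be the numbers of irregular edges meeting $X\setminus U$ and $U$, respectively. Put $\varepsilon=\varepsilon_1+\varepsilon_2$. Every quantity written below as $o(\varepsilon)$ is zero when $\varepsilon=0$.

**Claim 3.5.** *The classes are disjoint, $|U|=O(|U_0|)$, and $\varepsilon=o(1)$.*

*Proof.* Suppose that $S$ dominates $x$, that $S'$ dominates $x'$, and that $x'\in S$. For small $\delta$, Claim 3.1 gives
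$$
|\Gamma(S\cup S')|\ge(1-\delta)d(x)-\delta d(x')\ge k .
$$
Since $G$ has no $K_{k,k}$, it follows that $S=S'$. In particular, each vertex is dominated by at most one set, so the classes are disjoint.

If $x\in U\setminus U_0$ is dominated by $S$, then $S$ fails to dominate some $x'\in S$. By the preceding paragraph, $x'\in U_0$. The vertices $x,x'$ have at least $d(x)/2$ common neighbors, so each $x'$ arises $O(1)$ times by Claim 3.2(i). Thus $|U|=O(|U_0|)$.

Claim 3.4 gives $|U_0|=o(m)$. Consequently, almost every $x$ lies in a class, that class is $S(x)$, and almost all edges at $x$ are regular. ∎

Call an edge $xy$ *single* if $x$ lies in a class and is the only neighbor of $y$ in that class. Single edges are irregular. Let their number be $\sigma e$, so that $\sigma\le\varepsilon_1$.

**Claim 3.6.** *Let $C$ be a cycle containing an edge $xy$, where $x$ lies in a class $S$. Then $V(C)\cap X\subseteq S$ in each of the following cases:*

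(i) *$C$ has length at most $2k$ and $xy$ is regular;*

(ii) *$C$ has length $4$ and $xy$ is not single.*

*Proof.* Suppose not, and let $C$ have length $2\ell<2k$. At least $r-(\ell-1)=k-\ell$ members of $S$ lie outside $C$. In both cases we can choose such members $x_1,\dots,x_{k-\ell}$ with the last one adjacent to $y$. Replace $xy$ by
$$
x\,y_1\,x_1\cdots y_{k-\ell}\,x_{k-\ell}\,y,
$$
where the $y_i$ are distinct unused vertices of $\Gamma(S)$. This gives a $C_{2k}$. ∎

We now define a second random walk. It starts along a uniform edge from $X$ to $Y$. At a vertex of $X$, it leaves by a uniformly chosen different edge. At $y\in Y$, it moves according to the matrix of Lemma 2.5 on $N(y)$, where the marked sets are the classes contained in $N(y)$.

The transition matrices are symmetric, so every edge of the walk is uniform. By (2.1) and Lemma 2.5, the walk of length $2i+1$ has entropy
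$$
H_i\ge\log e+i\log\big((d_X-1)(d_Y-r)\big)=\log e+i\log(r\lambda), \tag{3.3}
$$
where $\lambda=(d_X-1)(d_Y/r-1)$. For $i\ge1$, equality requires the degrees to be constant on each part.

A *turn* is a triple $pzp'$ of consecutive vertices of the walk. It is *forbidden* in any of the following cases.

- **(F1)** $z\in Y$, and $p,p'$ are equal or lie in the same class.
- **(F2)** Both edges are irregular and $z\in X\setminus U$.
- **(F3)** Both edges are irregular, $z\in Y$, and $p$ or $p'$ lies in $U$.
- **(F4)** The vertices $p,p'$ have more than $r$ common neighbors.

A turn is *stray* if both edges are irregular, it satisfies neither (F1) nor (F2), and $p,p'$ have a common neighbor outside $T(z,p')$.

**Claim 3.7.** *At any fixed position, the turn is stray with probability $o(\varepsilon)$. It satisfies (F1) or (F3) with probability $o(\varepsilon)$, and is forbidden with probability at most $\delta\varepsilon_1+o(\varepsilon)$.*

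*Proof.* In (F1), either the first edge is irregular, or $z$ has exactly $r$ regular edges and hence at least $r$ irregular ones. There are therefore at most $2\varepsilon e$ possible first edges, each with at most $r$ continuations. The probability is $O(\varepsilon/d)$.

By the definition of a class, (F2) has probability at most $\delta\varepsilon_1$.

For (F3), put $\zeta=(\varepsilon^{1/k}+1/d)^{1/2}=o(1)$. Let $W$ consist of the vertices $y\in Y$ with more than $\zeta d(y)$ irregular edges. Then $|U|=O(\varepsilon m)$ and $|W|=O(\varepsilon n/\zeta)$. Since $2\gamma=1+1/k$, inequality (1.1) gives
$$
\frac{e(U,W)}e=O\Big(\frac{\varepsilon^{1+1/k}}\zeta+\frac\varepsilon{\zeta d}\Big)=O(\zeta\varepsilon).
$$
So (F3) has probability at most $2\big(e(U,W)/e+\zeta\varepsilon\big)=o(\varepsilon)$.

Next consider a stray turn $pzp'$, and let $z'\notin T(z,p')$ be a common neighbor of $p,p'$. The two $X$-vertices of the cycle $pzp'z'$ do not lie in one class. By Claim 3.6(i), all four edges are irregular.

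Let $A_p$ be the set of vertices joined to $p$ by irregular edges. Then $p'$ has two neighbors in $A_p$ that are not twins. By the last assertion of Claim 3.3 and Lemma 2.2, only $O(\eta D|A_p|)$ stray turns start at $p$, where $D$ is the average degree of the part opposite $p$. Each has probability $O(1/(eD))$. Summing over $p$ gives $O(\eta\varepsilon)$.

Finally, suppose that a turn satisfies (F4), is not stray, and satisfies neither (F1) nor (F2). If it had a regular edge, Claim 3.6(i) would leave its ends at most $r$ common neighbors. Hence both edges are irregular and $|T(z,p')|>r$. By Claim 3.2(ii), this has probability $O(\varepsilon/(\eta d))=o(\varepsilon)$. ∎

For a turn $pzp'$, put $\mu=\min\{r,|\Gamma(\{p,p'\})|\}$. Let $\mu_X$ and $\mu_Y$ be its values for random turns centered in $X$ and in $Y$. In a blow-up they equal $r$ and $1$, respectively. The next claim measures the effect of irregular edges.

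**Claim 3.8.** *There is $c>0$, depending only on $k$, such that*
$$
\mathbb E\log\mu_X+\mathbb E\log\mu_Y\le\log r-c\,\varepsilon_1-c\,\delta\varepsilon_2+o(\varepsilon).
$$

*Proof.* Put $g=\log(r/(r-1))\le\log r$. We bound $\log r-\mathbb E\log\mu_X$ from below using two kinds of turns.

First, let $xy$ be irregular, with $x$ in a class $S$. A random turn centered in $X$ consists of $xy$ and a regular edge with probability at least $2(1-\delta)/e$. By Claim 3.6(i), all common neighbors of its ends lie in $S$. Thus $\mu\le r-1$, and $\mu=1$ if $xy$ is single. These turns contribute at least
$$
2(1-\delta)\big(\sigma\log r+(\varepsilon_1-\sigma)g\big). \tag{3.4}
$$

Second, consider a turn $yxy'$ with $x\in U_0$. By Claims 3.1 and 3.5, such turns have total probability $\Omega(\varepsilon_2)$. Outside an event of probability $o(\varepsilon)$, the turn is not stray and $|T(x,y)|\le r$. In that case $\mu=r$ only if $T(x,y)$ is an $r$-set and $y'\in\Gamma(T(x,y))$.

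No set dominates $x$, so this last event has probability at most $1-\delta$ given $x$ and $y$. Hence these turns contribute at least $\Omega(\delta\varepsilon_2)-o(\varepsilon)$.

Now consider a turn centered in $Y$ that satisfies neither (F1) nor (F3). If $\mu>1$, then both edges are irregular by Claim 3.6(i). Its ends therefore lie in different classes, and both edges are single by Claim 3.6(ii). Thus
$$
\mathbb E\log\mu_Y\le\sigma\log r+o(\varepsilon).
$$
Since $\delta\le1/4$, the quantity (3.4) exceeds $\sigma\log r$ by at least $g\varepsilon_1/2$. The claim follows. ∎

Call a walk of length at most $k$ *admissible* if it has positive probability and no forbidden turn.

**Claim 3.9.** *Two admissible walks with the same ends have the same length, and they do not differ in two consecutive positions.*

*Proof.* Among any three consecutive edges of an admissible walk, one is regular. Indeed, suppose that all three are irregular, and let $xy$ be the middle edge, with $x\in X$. Avoiding (F2) at $x$ forces $x\in U$, and then (F3) holds at $y$.

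Three consecutive edges also contain a turn centered in $Y$, whose ends do not lie in one class. By Claim 3.6(i), no cycle of length at most $2k$ contains three consecutive edges of an admissible walk. Admissible walks never backtrack, so they are paths.

Let two admissible paths with the same ends first diverge at $a$. Let $b$ be the next vertex of the first path that lies on the second. Their segments from $a$ to $b$ form a cycle of length at most $2k$. Each segment has at most two edges, and hence exactly two. Repeating the argument from $b$ proves the claim. ∎

For $0\le i\le h$, let $\mathcal D_i\subseteq X\times Y$ be the set of pairs of ends of admissible walks of length $2i+1$. These sets are disjoint by Claim 3.9, and $|\mathcal D_0|=e$.

Let $i\ge1$, and let $B(P)$ be the product of $\mu$ over the turns of a walk $P$ of length $2i+1$. If $P$ is admissible, then Claim 3.9 and the exclusion of (F4) show that at most $B(P)$ admissible walks share its ends. Therefore
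$$
|\mathcal D_i|\ge\sum_{P\text{ admissible}}\frac1{B(P)} .
$$

By Claim 3.7, the walk is inadmissible with probability $O(\delta\varepsilon_1)+o(\varepsilon)$. By Claim 3.1 and Lemma 2.5(i), Lemma 2.4 applies with $K=O(1)$. The walk has $i$ turns centered in each part, so (3.3) and Claim 3.8 give
$$
|\mathcal D_i|\ge e\lambda^i\exp\big(c\,\varepsilon_1+c\,\delta\varepsilon_2-O(\delta\varepsilon_1)-o(\varepsilon)\big).
$$
Choose $\delta$ small enough that the term $O(\delta\varepsilon_1)$ is at most $c\varepsilon_1/2$. Far enough along the sequence, the exponent is then at least $c\delta\varepsilon/2$. Summing over $i$ yields
$$
mn\ge e\,(1+\lambda+\dots+\lambda^h). \tag{3.5}
$$
Equality requires $\varepsilon=0$ and, by (3.3), constant degrees on each part.

Divide (3.5) by $r$ and compare it with (1.3), taking $v=m/r$, $w=n$ and $e/r$ edges. We obtain $e\le rM(m/r,n)\le f(m,n)$. Since $G$ is a counterexample, equality holds throughout. In particular, every edge is regular and the classes partition $X$.

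Contract each class to a point, and call the resulting simple graph $Q$. A cycle of length at most $2k$ in $Q$ would lift to a cycle contradicting Claim 3.6(i). So $Q$ has girth at least $2k+2$. Its points have degree $t+1=d_X$ and its lines have degree $s+1=d_Y/r$. By equality in (3.5), it has $(s+1)\nu$ points and $(t+1)\nu$ lines.

By the girth condition, exactly this many points and lines lie within distance $k$ of an end of any given edge. Hence $Q$ has diameter $k+1$ and girth $2k+2$. Thus $G$ is the blow-up of a generalized $(k+1)$-gon, a contradiction.

Conversely, we saw in Section 1 that the blow-ups in the theorem are $C_{2k}$-free and attain the bound. This completes the proof of Theorem 1.2. ∎

## 4. Applications

### 4.1. Exact values for $C_6$, $C_{10}$ and $C_{14}$

**Corollary 4.1.** *Let $q$ be a sufficiently large prime power, and let $(k,s,t,\nu)$ be given by a row of the table below. In the last row, assume that $q$ is an odd power of $2$. Then*
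$$
\mathrm{ex}\big((k-1)(s+1)\nu,\ (t+1)\nu,\ C_{2k}\big)=(k-1)(s+1)(t+1)\nu .
$$
*The extremal graphs are precisely the blow-ups of generalized $(k+1)$-gons of order $(s,t)$.*

| Cycle | $k$ | $(s,t)$ | $\nu$ |
|---|---|---|---|
| $C_6$ | $3$ | $(q,q^2)$ | $1+q^3$ |
| $C_6$ | $3$ | $(q^2,q^3)$ | $1+q^5$ |
| $C_{10}$ | $5$ | $(q,q^3)$ | $1+q^4+q^8$ |
| $C_{14}$ | $7$ | $(q,q^2)$ | $1+q^3+q^6+q^9$ |

*Proof.* Generalized polygons of these orders exist; see [17]. Put $m=r(s+1)\nu$ and $n=(t+1)\nu$. For large $q$ we have $m<n$, and
$$
\frac{m^{h+1}}{n^h}\ge(s+1)^{h+1}\Big(\frac{st}{t+1}\Big)^h\to\infty .
$$
Thus Theorem 1.2 applies. The numbers of points, lines and edges determine the order of the polygon. ∎

For odd $k\ge9$, the Feit–Higman theorem [5] excludes generalized $(k+1)$-gons with $s,t\ge2$. The inequality in Theorem 1.2 is then strict.

### 4.2. Berge cycles

A *Berge $k$-cycle* in a hypergraph is a cycle of length $2k$ in its vertex–edge incidence graph.

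**Corollary 4.2.** *Let $q,k,s,t,\nu$ be as in Corollary 4.1, and put $R=(k-1)(s+1)$. The maximum number of edges in an $R$-uniform hypergraph on $R\nu$ vertices without a Berge $k$-cycle is $(t+1)\nu$. The incidence graph of every extremal hypergraph is the blow-up of a generalized $(k+1)$-gon of order $(s,t)$.*

*Proof.* The neighborhoods of the lines in a blow-up give the lower bound.

Conversely, any $(t+1)\nu$ edges of such a hypergraph have an incidence graph attaining the bound of Corollary 4.1. This graph is a blow-up, so these edges cover every vertex exactly $t+1$ times. Suppose that we could choose $(t+1)\nu+1$ edges. Omitting any one of them would leave the same degree at every vertex. All the chosen edges would then be the same set, a contradiction. ∎
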